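\documentclass[article,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\sl#1{#1\!\!\!/}

\begin{document}

\title{Gauge-invariant $s$-channel Higgsstrahlung in dark matter annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complete tree-level $s$-wave amplitude for fermionic dark matter to annihilate to a light
fermion pair and a scalar through a new $U(1)$ gauge boson, for any $CP$-conserving sector of singlet scalars.
The gauge boson resonance previously reported for this process is absent, and physical pseudoscalars
give resonances instead. We bound the rate in the minimal theory, and construct a renormalizable theory in which
Higgsstrahlung is the leading annihilation process at freeze-out as well as today. We show that the emission of
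pairs of Higgs and longitudinal gauge bosons removes the suppression by the electroweak scale, and multiplies the
contact-limit rate by $1+(m_X/3.0~\text{TeV})^2$. Finally, we find an exact duality of the fermion spectrum that
holds for any $s$-channel mediators and fails for a $t$-channel mediator of any finite mass.
\end{abstract}

\maketitle

\section{Introduction}

The prospects for observing dark matter (DM) in cosmic rays depend on the annihilation cross section at very
low velocity. For a large class of candidates $X$, the $s$-wave rate for $XX\to\bar ff$, where $f$ is a light
standard model (SM) fermion, is proportional to $m_f^2$~\cite{Goldberg}. The signal is then controlled by
processes in which a boson is also radiated~\cite{Bergstrom,Flores,BBE,BKM}. Luo and You showed that this boson
can be the Higgs, emitted by a $t$-channel mediator~\cite{LY}. Kumar, Liao and Marfatia (KLM) showed that it
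can also be emitted by an $s$-channel axial vector $B$, for either Majorana or Dirac DM~\cite{KLM}. They found a
resonance at $m_B=2m_X$, and spectra that coincide with the $t$-channel spectra when the mediators are heavy.

Later work has sharpened this picture. An axial vector mediator requires a dark Higgs
sector~\cite{Kahlhoefer}, and in the simplest such sector the annihilation to an on-shell $B$ and a dark Higgs is
$s$-wave~\cite{BCL,Duerr}. Bell {\it et al.} classified the radiation of dark bosons from the initial state,
leaving aside couplings between the mediators, and found that scalar radiation does not lift the
suppression~\cite{Bell17}. Bringmann {\it et al.} classified three-body SM final states. They found that Higgs emission
can remove the Yukawa suppression, but only at the price of a factor $v_{EW}/m_X$ in the
amplitude~\cite{BCGG}. In Refs.~\cite{LY,KLM}, Higgsstrahlung thus wins only because the competing $p$-wave is
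small today, and it fades as $m_X$ rises above the electroweak scale.

In this work, we show that neither limitation is intrinsic to Higgsstrahlung. We first obtain the amplitude for an
arbitrary singlet scalar sector. It contains the model of KLM as a limit, and corrects their rate by a factor
$(1-4m_X^2/m_B^2)^2$. It also leads to a theory with no open two-body channel, in which Higgsstrahlung alone can
supply a thermal cross section. We then include the emission of two bosons, which carries no factor of $v_{EW}$
and overtakes single Higgs emission at $m_X\simeq3$~TeV. Lastly, we characterize the fermion spectra that $s$-channel
dynamics can produce, and prove inequalities that separate them from the $t$-channel spectra at all finite mediator masses.

Section II sets out the kinematics and the class of theories that we consider. Section III contains the
cross sections and the properties of the spectra. Section IV summarizes the results and their range of validity.

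\section{General Principles}

Consider $X(k_1)X(k_2)\to f(p_1)\bar f(p_2)\phi(k)$, where $\phi$ is the SM Higgs $h$ or a new scalar. We
neglect the mass and Yukawa coupling of $f$, so that its chirality is conserved. Let $P=k_1+k_2$ and
$q=p_1+p_2$. For DM at rest we define $x_i=E_i/m_X$, $r_i=m_i^2/m_X^2$, and
\beq
z\equiv{q^2\over m_X^2}=4+r_\phi-4x_\phi\,,\qquad x_1+x_2+x_\phi=2\,.
\eeq

Suppose that the initial state has $J=0$. For each chirality of $f$ there is a single helicity amplitude, which we
may write as a function of $x_1$ and $x_2$ times $\bar u(p_1)\sl{P}P_{L,R}v(p_2)$. This factor vanishes if $P=q$, which is
the suppression of the two-body process. With a third particle, its square is
\beq
2\left[2(p_1\cdot P)(p_2\cdot P)-P^2\,p_1\cdot p_2\right]=4m_X^4(4x_1x_2-z)\,.
\label{eq:trace}
\eeq
Hence
\beq
v_{rel}{d\sigma\over dx_1dx_2}=(4x_1x_2-z)\,W\,,\qquad W\geq0\,,
\label{eq:W}
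\eeq
and all of the dynamics is in $W$.

We call the process $s$-channel if the pair $\bar ff$ is created by a single vector or axial vector current $j^\mu$.
The amplitude is then $T_\mu j^\mu$, where $T^\mu$ is a combination of $P^\mu$ and $q^\mu$ whose coefficients depend only on $q^2$.
Since $q\cdot j=0$, it follows that $W$ is a function of $z$ alone. This is true for any DM spin, for any number of
mediators, and to all orders in the interactions that determine $T^\mu$. The same structure is familiar from
$K\to\pi e\nu$~\cite{Kl3}.

Using $x_2=1-x_1+(z-r_\phi)/4$, we can write
\beq
4x_1x_2-z=(1-x_1)\left[Z(x_1)-z\right]\,,\qquad
Z(x)\equiv4+r_\phi-4(1-x)-{r_\phi\over1-x}\,.
\label{eq:Z}
\eeq
The physical region is $0\leq x_1\leq1-r_\phi/4$, $0\leq z\leq Z(x_1)$. The largest value of $Z$ is $(2-\sqrt{r_\phi})^2$.

\subsection{Model}

Let $B_\mu$ be the gauge boson of a spontaneously broken $U(1)'$. The dark scalars are SM singlets
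$\Phi_j=(w_j+s_j+ia_j)/\sqrt2$, with $D_\mu\Phi_j=(\partial_\mu-ig_jB_\mu)\Phi_j$, so that $m_B^2=\sum_jg_j^2w_j^2$.
A real neutral field is included as an $s_j$ or an $a_j$ with $g_j=0$. The scalar potential $V$ is renormalizable and, along with its
vacuum, conserves $CP$. It is otherwise arbitrary, and may couple the $\Phi_j$ to the Higgs doublet $H$. We assume that $H$ is neutral under
$U(1)'$, that kinetic mixing is negligible, and that the bosons do not couple $X$ to other fermions. For Majorana $X$,
the relevant interactions are
\bea
{\cal L}_{int}&=&{\lambda_X\over2}\bar X\gamma^\mu\gamma^5XB_\mu
-{1\over2}\sum_j\bar X\left(y^s_js_j+i\gamma^5y_j^aa_j\right)X
+\bar f\gamma^\mu(\lambda_LP_L+\lambda_RP_R)fB_\mu\nonumber\\
&&+\sum_j\left[g_jB^\mu(a_j\partial_\mu s_j-s_j\partial_\mu a_j)+g_j^2w_js_jB^\mu B_\mu\right]\,.
\label{eq:L}
\eea
For Dirac $X$ we drop the two factors of $1/2$, and the amplitudes below are unchanged. We define
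$\lambda_f^2=(\lambda_L^2+\lambda_R^2)/2$. The emitted particle $\phi$ is any $CP$-even mass eigenstate, and $e_j$ denotes its
component along $s_j$. The matrix $M_a^2=\partial^2V/\partial a_j\partial a_l$ has the Goldstone zero mode $n_j=g_jw_j/m_B$. Its other
eigenvectors $\zeta^A$ are the physical pseudoscalars $A$.

There are two cases. If $\lambda_X\neq0$, the mass of $X$ must come from a charged scalar, which we call $\Phi_1$. Then
$|g_1|=2|\lambda_X|$ and $y^s_j=y^a_j=\delta_{j1}m_X/w_1$. The {\it minimal model} has no other dark scalar. An anomaly-free
example is gauged $B-L$, with $X$ a stable right-handed neutrino~\cite{Okada}.

If $\lambda_X=0$, then $X$ has a bare mass and couples only to neutral scalars. Our example, the {\it neutral model}, borrows
the pseudoscalar mixing used in two-Higgs-doublet portals~\cite{Ipek}. Here $X$ couples only to a real pseudoscalar $a_0$, with $y_0^a=y$.
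There are two charged scalars with the same coupling $g$, $\Phi=(w+s+ia)/\sqrt2$ and $\Phi'=(\phi+ia')/\sqrt2$. The potential is
\beq
V=\lambda\left(|\Phi|^2-{w^2\over2}\right)^2+m_\phi^2|\Phi'|^2
+{1\over2}\left(\mu_{00}^2a_0^2+2\mu_{01}^2a_0\eta+\mu_{11}^2\eta^2\right),\qquad
\eta\equiv{2\over w}\,\text{Im}(\Phi^\dagger\Phi')\,.
\label{eq:V}
\eeq
We take $\lambda>0$ and a positive quadratic form in $(a_0,\eta)$. Then $V\geq0$, and the vacuum with $\Phi'=a_0=0$ is the global minimum.
Because $\eta=a'$ to linear order, the mass matrix in the basis $(a_0,a')$ is
\beq
M_a^2=\begin{pmatrix}\mu_{00}^2&\mu_{01}^2\\ \mu_{01}^2&\mu_{11}^2+m_\phi^2\end{pmatrix}\,,
\eeq
with eigenvalues $m_{A_1}^2$ and $m_{A_2}^2$. A small coupling $\text{Re}(\Phi^\dagger\Phi')H^\dagger H$ lets $\phi$ decay by mixing
with $h$, and we neglect its effect on the annihilation rate.

\section{Cross Sections and Spectra}

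We work in Landau gauge, as in Ref.~\cite{GCR}. The $B$ propagator is transverse, there is no mixing between $B$ and the $a_j$, and the pseudoscalar
propagator is $i(P^2-M_a^2)^{-1}$. At $k_1=k_2=P/2$, the DM spinors satisfy
\beq
\bar vu=0\,,\qquad\bar v\gamma^\mu\gamma^5u=-{P^\mu\over2m_X}\,\bar v\gamma^5u\,,
\label{eq:bilinears}
\eeq
and $\bar v\gamma^5u$ is nonzero only in the spin singlet. At tree level the fermion pair must come from a virtual $B$,
through the current $j^\mu=\bar u(p_1)\gamma^\mu(\lambda_LP_L+\lambda_RP_R)v(p_2)$. The remaining part of the amplitude, $XX\to\phi B^*$, has
three types of diagram.

The first is $s$-channel $B$ exchange. It vanishes, because the DM current is proportional to $P^\mu$ and the propagator is transverse.

The second is the emission of $\phi$ from either $X$ line. These two diagrams have the same denominator, $k^2-P\cdot k$. By the Dirac equation and
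Eq.~(\ref{eq:bilinears}), their numerators add to
\beq
\bar v\left[\gamma^\mu\gamma^5(2m_X-\sl{k})+(2m_X+\sl{k})\gamma^\mu\gamma^5\right]u
=\bar v\left[4m_X\gamma^\mu\gamma^5+2k^\mu\gamma^5\right]u=-2q^\mu\,\bar v\gamma^5u\,.
\eeq
This vanishes on contraction with $j_\mu$, in agreement with Ref.~\cite{Bell17}.

The third is $s$-channel pseudoscalar exchange, with the vertex $-g_le_l(P+k)^\mu$ from the second line of Eq.~(\ref{eq:L}).
Since $(P+k)\cdot j=2P\cdot j$, the full amplitude is, up to a phase,
\beq
{\cal M}={2C\over P^2}\,{(\bar v\gamma^5u)\,(P\cdot j)\over q^2-m_B^2}\,,
\label{eq:M}
\eeq
where
\beq
C=P^2\sum_{j,l}y^a_j\left[(P^2-M_a^2)^{-1}\right]_{jl}g_le_l
=\sum_{j,l}y^a_j\left[n_jn_l+\sum_A{4\,\zeta^A_j\zeta^A_l\over4-r_A}\right]g_le_l\,.
\label{eq:C}
\eeq
The entire scalar sector enters through the constant $C$, whose only poles are at $m_A=2m_X$. (Near such a pole the width of $A$ must be included.)

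The spin average of $|\bar v\gamma^5u|^2$ is $P^2/2$, the flux factor is $1/P^2$, and the phase space is $m_X^2dx_1dx_2/32\pi^3$.
With Eq.~(\ref{eq:trace}), we obtain
\beq
v_{rel}{d\sigma\over dx_1dx_2}={C^2\lambda_f^2N_c\over32\pi^3m_X^2}\,{4x_1x_2-z\over(r_B-z)^2}\,,
\label{eq:dsigma}
\eeq
where $N_c$ is the number of colors. Unless stated otherwise, we take $m_\phi<2m_X<m_B+m_\phi$, so that $r_B>z$ throughout phase space.

To integrate at fixed $x_\phi$, define $p_\phi=\sqrt{x_\phi^2-r_\phi}$ and set $x_{1,2}=(2-x_\phi\pm p_\phi\tau)/2$, with $|\tau|\leq1$.
Then $4x_1x_2-z=p_\phi^2(1-\tau^2)$, and for any $W$,
\beq
v_{rel}{d\sigma\over dx_\phi}={2\over3}\,p_\phi^3\,\overline W\,,\qquad
\overline W\equiv{3\over4}\int_{-1}^1d\tau\,(1-\tau^2)\,W\,.
\label{eq:scalar}
\eeq
The total cross section is therefore
\beq
v_{rel}\sigma={C^2\lambda_f^2N_c\over192\pi^3m_X^2r_B^2}\,I(r_\phi,r_B)\,,\qquad
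I\equiv4\int_{\sqrt{r_\phi}}^{1+r_\phi/4}dx_\phi\,{r_B^2\,p_\phi^3\over(r_B-z)^2}\,.
\label{eq:total}
\eeq
As $r_B\to\infty$, $I$ decreases to the phase space function of Refs.~\cite{LY,KLM},
\beq
F(r_\phi)=1-2r_\phi+{r_\phi^3\over8}-{r_\phi^4\over256}+{3\over2}r_\phi^2\ln{2\over\sqrt{r_\phi}}\ \leq\ 1\,.
\eeq

When $X$ is charged, $C$ has a simple interpretation. Regard the masses as functions of a background value of $\phi$, so that
$\partial_\phi\ln m_X=e_1/w_1$ and $\partial_\phi\ln m_B=\sum_lg_l^2w_le_l/m_B^2$. With one physical pseudoscalar,
$\zeta_j\zeta_l=\delta_{jl}-n_jn_l$, and Eq.~(\ref{eq:C}) becomes
\beq
C=g_1m_X\left[\partial_\phi\ln m_B+{4\over4-r_A}\,\partial_\phi\ln{m_X\over m_B}\right]\,.
\label{eq:Cmass}
\eeq
Only the first term survives if the physical pseudoscalars are heavy or absent. This is the situation described by the
KLM interaction ${1\over4}\lambda_h(v_{EW}+h)^2B^\mu B_\mu$, for which $\partial_hm_B^2=\lambda_hv_{EW}$ and
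\beq
|C|={|\lambda_X\lambda_h|\,v_{EW}m_X\over m_B^2}\,.
\label{eq:CKLM}
\eeq
Equation~(\ref{eq:dsigma}) then equals Eq.~(4) of Ref.~\cite{KLM} multiplied by $(1-4/r_B)^2$. The difference arises because the amplitude of
Ref.~\cite{KLM} omits the longitudinal term in the $B$ propagator. In unitary gauge this term cancels the pole:
\beq
P^\mu\,{-g_{\mu\nu}+P_\mu P_\nu/m_B^2\over P^2-m_B^2}={P_\nu\over m_B^2}\,.
\eeq
Combining this with the $hBB$ vertex reproduces Eqs.~(\ref{eq:M}) and~(\ref{eq:CKLM}), which checks gauge independence.
The normalized spectra of Ref.~\cite{KLM} are unaffected, but the rate at $m_B=2.1m_X$, for example, is smaller by a factor of more than 100.

As a second check, we continue Eq.~(\ref{eq:dsigma}) above the $B\phi$ threshold, with a narrow width $\Gamma_B=m_B\sum_fN_c\lambda_f^2/12\pi$.
Summing over $f$ gives $v_{rel}\sigma=C^2p_\phi^3/(16\pi m_X^2r_B)$. In the minimal model with $e_1=1$, where $C^2=g_1^4/r_B$, this is Eq.~(3.1) of
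Ref.~\cite{BCL}, which also has no pole at $r_B=4$.

\subsection{Dominance at Freeze-out}

In the minimal model, $|C|=2|\lambda_Xe_1|m_X/w_1$. Defining the four-fermion scale by $\Lambda^{-2}=\lambda_X\lambda_f/m_B^2$, we have
\beq
v_{rel}\sigma=\left({e_1m_X\over w_1}\right)^2{N_cm_X^2\over48\pi^3\Lambda^4}\,I\,.
\eeq
The factor in parentheses is the Yukawa coupling of $\phi$ to $X$. Scalar emission therefore opens an $s$-wave at order $\Lambda^{-4}$,
the same order as the dark vector radiation of Ref.~\cite{Bell17}, once the coupling between the mediators required by gauge invariance is included.

The competing $p$-wave cross section is $v_{rel}\sigma(\bar ff)=\lambda_X^2\lambda_f^2N_cv_{rel}^2/[6\pi m_X^2(r_B-4)^2]$. For $r_B>4$,
the inequality $z\leq4$ implies $(1-4/r_B)^2I\leq F\leq1$. Also, $\sum_\phi e_1^2=1$ when summed over all $CP$-even mass eigenstates. To leading order in $v_{rel}$, we thus find
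\beq
{\sum_\phi\sigma(\bar ff\phi)\over\sigma(\bar ff)}\leq{m_X^2\over8\pi^2w_1^2\,v_{rel}^2}\,,
\label{eq:bound}
\eeq
for any scalar masses and Higgs mixing. The bound is saturated as $r_B\to\infty$ and $r_\phi\to0$. For $m_X=w_1$, it allows a ratio of $10^4$ at $v_{rel}=10^{-3}$,
but only $0.05$ at freeze-out, where $v_{rel}^2\simeq1/4$.

The neutral model evades this bound. The mediator starts as a pseudoscalar and becomes a vector only by radiating $\phi$, so the single-mediator
argument of Ref.~\cite{KLM}, which requires an axial vector DM current, does not apply either. To list the final states,
note that the bosonic part of the dark sector is invariant under two reflections,
\beq
(a_0,\Phi')\to(-a_0,-\Phi')\qquad\text{and}\qquad(a_0,\Phi,\Phi',B)\to(-a_0,\Phi^*,\Phi'^*,-B)\,.
\eeq
In a tree diagram, each $a_0$ line that leaves the $X$ line must end in a state that is odd under both. Such a state contains either an $A_i$, or
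a $\phi$ together with a real or virtual $B$. In particular, $XX\to\bar ff$ and $XX\to\phi\phi$ vanish at tree level for all velocities.
Apart from $\bar ff\phi$, every allowed final state of two or three particles contains $B\phi$, $A_iA_j$, $A_is$, $A_i\phi\phi$ or $A_iBB$.
Below these thresholds, Higgsstrahlung is the only tree-level annihilation to fewer than four particles.
It is a sub-threshold process of the kind studied in Refs.~\cite{CK,Yaguna}, but here it has no two-body process to compete with.

Pseudoscalar exchange is now the only diagram, and the spin average of $|\bar v\gamma^5u|^2$ is $P^2/2$ at any energy. So Eqs.~(\ref{eq:dsigma}) and~(\ref{eq:total})
hold at all velocities, with $m_X$ replaced by $\sqrt{P^2}/2$ and
\beq
C={y\,g\,\mu_{01}^2\,P^2\over(P^2-m_{A_1}^2)(P^2-m_{A_2}^2)}\,.
\eeq

The rate can be large. Let $U(1)'$ be $L_\mu-L_\tau$ with gauge coupling $1/3$, so that $\sum_fN_c\lambda_f^2=1/3$, and give the scalars charge 3, so that $g=1$.
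Choose $m_X=100$~GeV, $m_\phi=50$~GeV, $w=m_B=m_s=200$~GeV, and $(\mu_{00}^2,\mu_{01}^2,\mu_{11}^2)=(6,3,5.75)\,m_X^2$. Then $r_{A_1}=3$, $r_{A_2}=9$, and
$|C|=2.4\,y$ for DM at rest. Summing Eq.~(\ref{eq:total}) over $f$,
\beq
v_{rel}\sigma\simeq2.35\times10^{-26}\,y^2I~\text{cm}^3/\text{s}\,,\qquad I>F(1/4)\simeq0.63\,.
\eeq
The canonical thermal value, $2.2\times10^{-26}~\text{cm}^3/\text{s}$~\cite{Steigman}, is reached for some $y<1.25$. No narrow resonance is involved, and $C$ changes by only
about 10\% between $v_{rel}^2=0$ and $1/4$. The lowest competing threshold is $m_B+m_\phi=250$~GeV, which carries a Boltzmann factor $e^{-12.5}$ at $T=m_X/25$.
We use this point only to show that a thermal rate is possible with perturbative couplings, and have not confronted it with data.

\subsection{Higgs Pairs}

The SM Higgs is emitted through the portal terms $V\supset\sum_j\kappa_js_j{\cal O}$, where ${\cal O}=H^\dagger H-v_{EW}^2/2$. This operator creates
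two-particle states as well as $h$. Replacing a Higgs vev by a particle is known to give amplitudes that grow with energy, both in DM decay~\cite{ElAisati} and
at colliders~\cite{Henning}. Here the effect can be computed in closed form.

We work to first order in the portal couplings. An insertion of ${\cal O}$ with momentum $k$ induces the fields
$s_j=[(k^2-M_s^2)^{-1}\kappa]_j\,{\cal O}$, where $M_s^2$ is the mass matrix of the $s_j$. Portal vertices with two dark scalars do not contribute, since they
would have to be inserted on a scalar line of a tree diagram for $XX\to\bar ff$, and there is no such line. Our derivation of Eq.~(\ref{eq:M}) holds for any $k^2$.
The amplitude for $\bar ff$ plus a state $|n\rangle$ created by ${\cal O}$ is therefore Eq.~(\ref{eq:M}) with $C\to\hat C(k^2)\langle n|{\cal O}|0\rangle$. Here $\hat C$ is given by
Eq.~(\ref{eq:C}) with $e\to(k^2-M_s^2)^{-1}\kappa$. Taking $B$ and the $s_j$ heavier than $2m_X$, and factorizing the phase space, we find
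\beq
v_{rel}\sigma={\lambda_f^2N_c\over192\pi^3m_X^2r_B^2}\int_0^{4m_X^2}dk^2\,\rho(k^2)\,\hat C(k^2)^2\,I(k^2/m_X^2,r_B)\,,
\label{eq:inclusive}
\eeq
where $2\pi\rho=\sum_n\int d\Phi_n|\langle n|{\cal O}|0\rangle|^2$.

In unitary gauge, ${\cal O}=v_{EW}h+h^2/2$. Up to signs, its tree-level matrix elements are $v_{EW}$ for $h$, and
\beq
{k^2+2m_h^2\over k^2-m_h^2}\,,\qquad{2m_V^2\,\epsilon_1^*\cdot\epsilon_2^*\over k^2-m_h^2}\,,\qquad{m_t\,\bar uv\over k^2-m_h^2}
\eeq
for $hh$, $VV$ ($V=W,Z$) and $\bar tt$, respectively. With $\beta_i=\sqrt{1-4m_i^2/k^2}$ above threshold and zero below, these give
\beq
\rho=v_{EW}^2\,\delta(k^2-m_h^2)
+{2\beta_W\omega_W+\beta_Z\omega_Z+\beta_h(k^2+2m_h^2)^2+12\beta_t^3m_t^2k^2\over32\pi^2(k^2-m_h^2)^2}\,,
\label{eq:rho}
\eeq
where $\omega_V=k^4-4m_V^2k^2+12m_V^4$. The first term is single Higgsstrahlung. Well above the electroweak scale, the second term tends to $1/8\pi^2$,
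and is shared by $W^+W^-$, $ZZ$ and $hh$ in the ratio $2:1:1$.

If the $s_j$ are heavy, $\hat C$ is constant. For the KLM interaction, $|\hat C|=|\lambda_X\lambda_h|m_X/m_B^2$. In the contact limit $r_B\to\infty$, we then need only the integral of $F$.
Let $r$, $x$ and $p=\sqrt{x^2-r}$ be the scaled squared mass, energy and momentum of the boson pair, and define $\xi_\pm=(x\pm p)/2$. Then $r=4\xi_+\xi_-$ and
$z=4(1-\xi_+)(1-\xi_-)$, so the physical region is $0\leq\xi_-\leq\xi_+\leq1$. Since $dr\,dx=4(\xi_+-\xi_-)\,d\xi_+d\xi_-$,
\beq
\int_0^4dr\,F(r)=16\int_0^1d\xi_+\int_0^{\xi_+}d\xi_-\,(\xi_+-\xi_-)^4={8\over15}\,.
\label{eq:xi}
\eeq
For $m_X$ well above the electroweak scale, we obtain
\beq
{\sigma(\bar ffWW)+\sigma(\bar ffZZ)+\sigma(\bar ffhh)\over\sigma(\bar ffh)}
={m_X^2\over15\pi^2v_{EW}^2}\simeq\left({m_X\over3.0~\text{TeV}}\right)^2\,,
\label{eq:ratio}
\eeq
with $v_{EW}=246$~GeV. The ratio is independent of all couplings, and applies to the dimension 8 contact operators of Ref.~\cite{KLM} whatever their origin.
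At $m_X=10$~TeV, the total rate is about 12 times the three-body rate. For the KLM interaction, the four-body cross section is
\beq
v_{rel}\sigma={\lambda_X^2\lambda_f^2\lambda_h^2N_c\,m_X^6\over2880\pi^5m_B^8}\,.
\eeq
It contains neither $m_f$ nor $v_{EW}$. Among three-body SM final states, only those with a transverse gauge boson avoid both factors~\cite{BCGG}. With four bodies,
the Higgs doublet suffices.

\subsection{Primary Spectra}

We now return to a single scalar with $m_\phi>0$, and to the general Eq.~(\ref{eq:W}). Define the reduced fermion spectrum
\beq
R(x)\equiv{v_{rel}\over1-x}\left.{d\sigma\over dx_1}\right|_{x_1=x}
={1\over4}\int_0^{Z(x)}dz\,\left[Z(x)-z\right]W\,,
\label{eq:R}
\eeq
where we have used Eq.~(\ref{eq:Z}) and $dx_2=dz/4$. For any $s$-channel process, $W=W(z)$, and so
\beq
R(x)=G(Z(x))\,,\qquad G(0)=G'(0)=0\,,\qquad G''={W\over4}\geq0\,.
\label{eq:G}
\eeq
Conversely, any convex $G$ with these initial values arises from the weight $W=4G''$. Equation~(\ref{eq:G}) is therefore a complete kinematic description of the $s$-channel
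fermion spectra. For Eq.~(\ref{eq:dsigma}), $G\propto-\ln(1-Z/r_B)-Z/r_B$, which is the shape found in Ref.~\cite{KLM}.

Three consequences follow, none of which depends on the mediators. First, $Z$ is invariant under $1-x\to r_\phi/[4(1-x)]$. Thus
\beq
R(x)=R(x')\qquad\text{whenever}\qquad(m_X-E)(m_X-E')={m_\phi^2\over4}\,,
\label{eq:duality}
\eeq
where $E=xm_X$ and $E'=x'm_X$. Second, $G$ is increasing, so $R$ peaks at the self-dual energy $E=m_X-m_\phi/2$. Third, Eq.~(\ref{eq:scalar}) gives
\beq
v_{rel}{d\sigma\over dx_\phi}={8\over3}\,p_\phi^3\,G''(4+r_\phi-4x_\phi)\,,
\label{eq:inversion}
\eeq
so the fermion spectrum determines the scalar spectrum, even if $\phi$ decays invisibly. Equation~(\ref{eq:duality}) resembles the energy duality of
two-body decays of boosted particles~\cite{Agashe,Boddy}. It differs in acting on $m_X-E$, and in requiring no on-shell parent for the fermions.

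The $t$-channel process never obeys this duality. For a scalar mediator of mass $m_T>m_X$, the weight is~\cite{LY,KLM}
\beq
W_t\propto{1\over(b+2x_1)^2(b+2x_2)^2}\,,\qquad b\equiv{m_T^2\over m_X^2}-1>0\,.
\label{eq:Wt}
\eeq
At fixed $z$, the mean of $x_1$ and $x_2$ is $\bar x(z)=(4-r_\phi+z)/8$, and
\beq
(b+2x_1)(b+2x_2)=(b+2\bar x)^2-4(x_1-\bar x)^2\,.
\label{eq:product}
\eeq
So $W_t$ increases strictly with $|x_1-\bar x|$. Let $x<x'$ be dual points, with $Z(x)=Z(x')=Z$. Solving Eq.~(\ref{eq:Z}) as a quadratic gives $x+x'=2\bar x(Z)$.
For every $z<Z$, we then have
\beq
[x'-\bar x(z)]^2-[x-\bar x(z)]^2={1\over4}(x'-x)(Z-z)>0\,.
\eeq
The integrand of Eq.~(\ref{eq:R}) is thus larger at $x'$ than at $x$ for every such $z$, and
\beq
R_t(x')>R_t(x)
\label{eq:violation}
\eeq
for all dual pairs in the interior of the spectrum and all finite $m_T$. For given $m_X$ and $m_\phi$, no collection of $s$-channel mediators can reproduce this $t$-channel spectrum.

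The scalar spectra are also ordered. The contact limit of either process has constant $\overline W$. For Eq.~(\ref{eq:dsigma}),
$\overline W\propto(r_B-4-r_\phi+4x_\phi)^{-2}$ decreases strictly with $x_\phi$. In the $t$-channel case, Eq.~(\ref{eq:product}) equals $(b+2-x_\phi)^2-p_\phi^2\tau^2$.
This is positive and decreasing in $x_\phi$ at each $\tau$, so $\overline W$ increases strictly. For any function $\psi(x_\phi)$, the average over the normalized spectrum obeys
\beq
\langle\psi\rangle-\langle\psi\rangle_\infty
={\left\langle[\psi(x)-\psi(x')]\,[\overline W(x)-\overline W(x')]\right\rangle_\infty\over2\langle\overline W\rangle_\infty}\,,
\eeq
where the subscript denotes the contact limit, and $x$ and $x'$ are here independent scalar energies. For every strictly increasing $\psi$, it follows that
\beq
\langle\psi\rangle_s<\langle\psi\rangle_\infty<\langle\psi\rangle_t\,.
\label{eq:order}
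\eeq
The two mechanisms approach their common heavy-mediator spectrum from opposite sides. For a very light scalar, for example, $\langle x_\phi\rangle_\infty=4/5$, whereas
$\langle x_\phi\rangle_s=2/3$ at $r_B=4$.

\subsection{Secondary Spectra}

The ordering in Eq.~(\ref{eq:order}) is inherited by the decay products of $\phi$, whatever its decay modes. A stable particle with energy $E_*$ and momentum $p_*$ in the $\phi$ rest frame
is emitted isotropically, and has energy
\beq
E={x_\phi E_*+p_\phi p_*\cos\theta\over\sqrt{r_\phi}}
\eeq
in the frame of the DM. For $n\geq1$, the function $E^n$ is increasing and convex. Its angular average therefore increases strictly with the first term in the numerator, and cannot
decrease as the amplitude of the second term grows. Both grow with $x_\phi$. We may then apply Eq.~(\ref{eq:order}) and sum over the decay products of a given species, with the result
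\beq
\int dE\,E^n\,{dN_s\over dE}<\int dE\,E^n\,{dN_\infty\over dE}<\int dE\,E^n\,{dN_t\over dE}\,,\qquad n\geq1\,.
\eeq
Here $dN/dE$ is the yield per annihilation from $\phi$ decay. This holds separately for photons, positrons, neutrinos and antiprotons, and needs no model of showering or hadronization.

Above 3~TeV, the secondary spectra from the contact interaction are instead governed by the four-body process. In the limit used for Eq.~(\ref{eq:ratio}), $\rho$ is constant.
For a boson pair of squared mass $rm_X^2$, Eq.~(\ref{eq:R}) gives a fermion spectrum proportional to $x^2(4-4x-r)^2/(1-x)$, which we integrate over $0\leq r\leq4(1-x)$.
The pair is isotropic in its rest frame, so each boson energy is uniform between $\xi_-$ and $\xi_+$. By Eq.~(\ref{eq:xi}), these endpoints have the distribution $30(\xi_+-\xi_-)^4$.
The normalized spectra of each fermion and each boson are then
\bea
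{dN_f\over dx}&=&30\,x^2(1-x)^2\,,\nonumber\\
{dN_{W,Z,h}\over dx}&=&30\int_x^1d\xi_+\int_0^xd\xi_-\,(\xi_+-\xi_-)^3={3\over2}\left[1-x^5-(1-x)^5\right]\,.
\eea
Each has mean $1/2$, as energy conservation requires of their sum. The corresponding three-body spectra, $12x^2(1-x)$ and $4x^3$, have means $3/5$ and $4/5$.
Pair emission thus softens both spectra, and makes longitudinal $W$ bosons the most abundant primary bosons.

\section{Conclusions}

We obtained the tree-level $s$-wave amplitude for $XX\to\bar ff\phi$ through a $U(1)'$ gauge boson, with an arbitrary $CP$-conserving sector of singlet scalars.
The scalar sector enters through one constant, Eq.~(\ref{eq:C}), and there is no resonance at $m_B=2m_X$. In the minimal theory with $m_B>2m_X$, the rate obeys the sharp bound
of Eq.~(\ref{eq:bound}). With a second charged scalar and a neutral pseudoscalar, two-body annihilation can be absent altogether, so that Higgsstrahlung controls both
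freeze-out and the present signal.

For the SM Higgs, the three-body process is only the first term of Eq.~(\ref{eq:inclusive}). Boson pairs remove the remaining suppression by $v_{EW}$, and dominate
above 3~TeV in the contact limit. Searches for multi-TeV DM based on these contact operators should use the four-body rate and spectra.

The spectra also test the topology of the process. Every $s$-channel fermion spectrum from a $J=0$ state obeys Eq.~(\ref{eq:duality}), and fixes the scalar spectrum through
Eq.~(\ref{eq:inversion}). A single $t$-channel mediator always violates the duality in the same direction, although the violation vanishes as the mediator becomes heavy.

These results refer to the spectra at the source, in the limit $m_f\to0$. We have not included radiation from the SM fermions, electroweak logarithms, Sommerfeld enhancement or
cosmic ray propagation. These effects, together with a full relic density calculation and the collider limits on $B$, will be needed to decide how much of the neutral model is viable and
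how well the duality could be measured.

\end{document}
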